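\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lm}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\def\proof{\goodbreak\noindent{\bf Proof\quad}}
\def\endproof{{\ $\square$}\bigskip}
\def\CC{{\cal C}}
\def\CD{{\cal D}}
\def\CE{{\cal E}}
\def\Z{{\mathbb Z}}
\def\oti{\otimes}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Ver{{\rm Ver}}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf Constant R-matrices and Finite Tensor Categories}\\[0.4in]
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 1 true cm
{\leftskip=1.5 true cm \rightskip=1.5 true cm
\noindent
We show that every finite-dimensional module $X$ of a finite-dimensional
quasitriangular quasi-Hopf algebra $H$ gives an ordinary constant solution of
the Yang-Baxter equation on $X\oti H$, whose braid group representations are
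multiples of those of $X$. Semisimplicity is not assumed and the characteristic
is arbitrary. This comes from a general criterion: for an object $X$ of any
finite tensor category, the algebras $\End(X^{\oti n})$ act faithfully and
locally on the tensor powers of one finite-dimensional vector space if and only
if the Frobenius-Perron dimension of $X$ has integer square. In this way we
extend the existence half of the Rowell-Wang localization conjecture from
fusion categories to all finite braided tensor categories. We obtain the other
half when the braids span the endomorphism algebras, as they do for the
generators of the higher Verlinde categories.
\par}
\end{titlepage}
\setcounter{page}{2}

\section{Introduction}
\label{intro}

An invertible operator $R$ on $V\oti V$ obeying the Yang-Baxter equation in its
braid form
\begin{equation}
(R\oti 1)(1\oti R)(R\oti 1)=(1\oti R)(R\oti 1)(1\oti R)
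\label{YBE}
\end{equation}
defines representations of the braid groups $B_n$ on $V^{\oti n}$ in which each
generator touches only two neighbouring factors. When $V$ is finite-dimensional
we call it an R-matrix. Modules of a quasitriangular Hopf algebra provide such
operators at once. For a quasi-Hopf algebra \cite{Dri} there are still braid
group representations on the tensor powers of a module, but each generator is
now conjugated by an associator which involves all the factors on one side of
it. In a general braided category there need not even be an underlying vector
space. It is natural to ask when an R-matrix can nevertheless be found which
produces the same representations.

Rowell and Wang \cite{RW} called such an R-matrix a localization. They
conjectured that a simple object $X$ of a unitary braided fusion category has a
unitary one exactly when ${\rm FPdim}(X)^2$ is an integer, and proved that this
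is necessary when the braids span the algebras $\End(X^{\oti n})$. Galindo,
Hong and Rowell \cite{GHR} introduced the weaker notions of generalized
localization and quasi-localization, the latter designed to accommodate
quasi-Hopf algebras. The conjecture for braided fusion categories has recently
been proved by Galindo \cite{Gal}, and this is the work closest to ours. Fusion
categories are semisimple, however, and many of the braided categories now in
use are not. Examples are the modules of the quasi-Hopf algebras attached to
the triplet vertex algebras \cite{CGR} and to symplectic fermions \cite{FGR},
and the higher Verlinde categories in positive characteristic \cite{BEO}
\cite{Cou}.

Here we treat arbitrary finite tensor categories. We claim nothing new in the
semisimple case. It turns out to be simpler to localize the whole tower of
algebras $\End(X^{\oti n})$, and for this no braiding is needed. In
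Section~\ref{construct} we do so whenever ${\rm FPdim}(X)^2$ is an integer. The
strands are absorbed one at a time into a regular object, and each leaves
behind a copy of a fixed vector space. The use of the regular object to obtain
tensor product spaces is known for integral fusion categories, for instance from
the work of Evans and Jones \cite{EJ}, and the absorbing property of the regular
module of a quasi-Hopf algebra is also standard, cf.~\cite{HN}. What our argument
requires is only that the absorption be a natural transformation, and this
survives the loss of semisimplicity.

In Section~\ref{necessity} we prove the converse. The Perron-Frobenius argument
of \cite{RW} works with the finitely many simple summands of the powers of $X$,
whereas in our setting these powers may have infinitely many indecomposable
summands. We show that the projective ones suffice to determine the rank of
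every idempotent in a faithful model. The two sections together give the
criterion in Theorem~\ref{criterion}.

In Section~\ref{braided} we add a braiding and obtain the R-matrices. In
particular, the quasi-localizations coming from finite-dimensional quasi-Hopf
algebras can always be replaced by ordinary ones. Section~\ref{examples} decides
localizability for the generators of all the Verlinde categories $\Ver_{p^r}$,
and shows by an example that finiteness cannot be omitted. One question is left
open. If the braids span only a proper subalgebra of $\End(X^{\oti n})$, we prove
that the dimension condition is sufficient for an R-matrix to exist, but we do
not prove that it is necessary.

\section{Local models from the regular object}
\label{construct}

We work over an algebraically closed field $k$ of any characteristic. Tensor
categories are understood as in \cite{EGNO}, so they are $k$-linear, abelian and
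rigid, with simple unit object ${\bf 1}$. We take them to be strict. Such a
category is finite if it is equivalent, as an abelian category, to the
finite-dimensional modules of a finite-dimensional algebra. We write $X^n$ for
$X^{\oti n}$ and $|X|$ for the Frobenius-Perron dimension. The following facts
are in \cite{EO} and \cite[Chapters 3, 4 and 6]{EGNO}. In the last three the
category is finite.
\begin{enumerate}
\item[(a)] The tensor product is exact in each variable, and $f\oti 1_Z\ne 0$ if
$f\ne0$ and $Z\ne 0$.
\item[(b)] Projective objects are injective. If $Q$ is projective then so are
$Z\oti Q$ and $Q\oti Z$ for all $Z$.
\item[(c)] $Z\mapsto |Z|$ is the unique homomorphism from the Grothendieck ring
to the real numbers which is positive on non-zero objects. It is unchanged by
duality. The number $|Z|$ is both an eigenvalue and the spectral radius of the
integer matrix of multiplication by $Z$.
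\item[(d)] All the $|Z|$ are integers if and only if the category is tensor
equivalent to the category of finite-dimensional modules of a finite-dimensional
quasi-Hopf algebra. The category is then called integral.
\end{enumerate}

\begin{defn}
\label{model}
A {\em local model} for an object $X$ is a finite-dimensional vector space
$V\ne0$ together with unital algebra maps
$\pi_n:\End(X^n)\to\End(V^{\oti n})$, $n\ge1$, such that
\begin{equation}
\pi_{m+n}(f\oti g)=\pi_m(f)\oti\pi_n(g)
\label{local}
\end{equation}
for all $f\in\End(X^m)$ and $g\in\End(X^n)$. It is {\em faithful} if every
$\pi_n$ is injective.
\end{defn}

A fibre functor gives a faithful local model for every object. The definition
asks for less, since morphisms which change the number of strands need not be
represented. We begin with a well-known arithmetic fact, in the form in which we
shall use it.

\begin{lm}
\label{arith}
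Let $\CC$ be a finite tensor category.

(i) If $|Z|$ is an integer then so is the dimension of every subquotient of $Z$.
The objects of integer dimension form an integral finite tensor subcategory.

(ii) If $X\ne0$ and $|X|^h$ is rational for some $h\ge1$, then $|X|^2$ is an
integer.
\end{lm}
\proof
(i) By (c), every dimension is an algebraic integer whose conjugates do not
exceed it in modulus. Write $|Z|=\sum_a|L_a|$, where the $L_a$ are the
composition factors of $Z$. If $|Z|$ is an integer then
$\sum_a\gamma(|L_a|)=\sum_a|L_a|$ for every Galois automorphism $\gamma$, and
this forces $\gamma(|L_a|)=|L_a|$ for each $a$. So each $|L_a|$ is an integer.
The objects of integer dimension are therefore closed under subquotients, as
well as under extensions, tensor products and duals. They form a finite tensor
category, and its dimension function is the restriction of that of $\CC$ by the
uniqueness in (c).

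(ii) The number $|X|^h$ is a rational algebraic integer, so the object
$X^*\oti X\oti X^{2h-2}$ has integer dimension $|X|^{2h}$. Evaluation maps this
object onto $X^{2h-2}$, so $|X|^{2h-2}$ is an integer by (i). Hence the algebraic
integer $|X|^2$ is rational.
\endproof

For an object $Z$ and a finite-dimensional vector space $W$ we write $Z\cdot W$
for the direct sum of copies of $Z$ with multiplicity space $W$. Thus
\[
\Hom(Z\cdot W,Z'\cdot W')=\Hom(Z,Z')\oti\Hom_k(W,W'),
\]
and we write $f\cdot u$ for the morphism which corresponds to $f\oti u$. Linear
functors and natural transformations commute with this operation. We accordingly
identify $Y\oti(Z\cdot W)\oti Y'$ with $(Y\oti Z\oti Y')\cdot W$, and
$(Z\cdot W)\cdot W'$ with $Z\cdot(W\oti W')$.

Now let $\CD$ be an integral finite tensor category, and choose a quasi-Hopf
algebra $H$ for it as in (d). Let $F$ be the functor which takes a module to its
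underlying vector space, and let $P$ be the object corresponding to the left
regular module. Then $F=\Hom(P,\ )$ and $\dim F(Y)=|Y|$. We call $P$ the regular
object of $\CD$.

\begin{lm}
\label{absorb}
There are isomorphisms $\theta_Y:Y\oti P\to P\cdot F(Y)$, for $Y$ in $\CD$, such
that
\begin{equation}
\theta_{Y'}\circ(g\oti 1_P)=(1_P\cdot F(g))\circ\theta_Y
\label{natural}
\end{equation}
for every morphism $g:Y\to Y'$.
\end{lm}
\proof
The right dual ${}^*Y$ of a module is built on the dual vector space, and the
tensor product of modules on the tensor product of vector spaces. Hence there
are isomorphisms
\[
\Hom(Y\oti P,Z)\cong\Hom(P,{}^*Y\oti Z)\cong F(Y)^*\oti F(Z)
\cong\Hom(P\cdot F(Y),Z),
\]
natural in both $Y$ and $Z$. By the Yoneda lemma they come from isomorphisms
$\theta_Y$ which are natural in $Y$.
\endproof

Note that $F$ is not a monoidal functor in general, and that we have asserted no
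compatibility between $\theta$ and the associator. None will be needed.

\begin{thm}
\label{exist}
Let $\CC$ be a tensor category and $\CD$ an integral finite tensor subcategory
with regular object $P$. Let $X$ and $U$ be non-zero objects of $\CC$ such that
$T=X\oti P\oti U$ lies in $\CD$. Then $X$ has a faithful local model on
$V=F(T)$.
\end{thm}
\proof
Put $S=U\oti P$, so that $X\oti P\oti S=T\oti P$. We define isomorphisms
\[
\phi_n:X^n\oti P\oti S^n\to P\cdot V^{\oti n}
\]
by $\phi_0=1_P$ and
\begin{equation}
\phi_{n+1}=(\theta_T\cdot 1_{V^{\oti n}})\circ(1_X\oti\phi_n\oti1_S).
\label{recursion}
\end{equation}
Induction on $m$ then gives
\begin{equation}
\phi_{m+n}=(\phi_m\cdot 1_{V^{\oti n}})\circ(1_{X^m}\oti\phi_n\oti1_{S^m}).
\label{split}
\end{equation}

We show first that for $n\ge1$ and $f\in\End(X^n)$ there is a linear operator
$\pi_n(f)$ on $V^{\oti n}$ such that
\begin{equation}
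\phi_n\circ(f\oti1_P\oti1_{S^n})\circ\phi_n^{-1}=1_P\cdot\pi_n(f).
\label{pi}
\end{equation}
The left-hand side lies in $\End(P)\oti\End(V^{\oti n})$ in any case, and the
assertion is that it does not act on $P$. Consider the isomorphism
\[
\psi=1_X\oti\phi_{n-1}\oti1_U:\
X^n\oti P\oti S^{n-1}\oti U\to T\cdot V^{\oti(n-1)}.
\]
Its target $Y$ lies in $\CD$, and we have $F(Y)=V^{\oti n}$ and
$\theta_Y=\theta_T\cdot1$. So (\ref{recursion}) reads
$\phi_n=\theta_Y\circ(\psi\oti1_P)$. If we set
$g=\psi\circ(f\oti1)\circ\psi^{-1}\in\End(Y)$, the left-hand side of (\ref{pi})
is $\theta_Y\circ(g\oti1_P)\circ\theta_Y^{-1}$. By (\ref{natural}) this equals
$1_P\cdot F(g)$, which proves the assertion with $\pi_n(f)=F(g)$.

It is clear from (\ref{pi}) that $\pi_n$ is a unital algebra map, and it is
injective by (a). It remains to check (\ref{local}), for which we conjugate by
the two factors of (\ref{split}) in turn. Let $f\in\End(X^m)$. The factor
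$1\oti\phi_n\oti1$ does not touch the first $m$ strands, so it turns
$f\oti1_{X^n}\oti1$ into $(f\oti1_P\oti1_{S^m})\cdot1_{V^{\oti n}}$. The factor
$\phi_m\cdot1$ turns this into $1_P\cdot(\pi_m(f)\oti1)$. Hence
\[
\pi_{m+n}(f\oti1_{X^n})=\pi_m(f)\oti1 .
\]
Now let $g\in\End(X^n)$. By (\ref{pi}), the factor $1\oti\phi_n\oti1$ turns
$1_{X^m}\oti g\oti1$ into $1_{X^m\oti P\oti S^m}\cdot\pi_n(g)$. This acts only
on the multiplicity space, so $\phi_m\cdot1$ turns it into
$1_P\cdot(1\oti\pi_n(g))$. Hence
\[
\pi_{m+n}(1_{X^m}\oti g)=1\oti\pi_n(g).
\]
The product of these two equations is (\ref{local}).
\endproof

If $\CC$ is finite and $|X|^2$ is an integer, the theorem applies with $U=X$ and
with $\CD$ the subcategory in Lemma~\ref{arith}(i). It gives
$\dim V=|X|^2\,|P|$. If $|X|$ is itself an integer we may take $U={\bf 1}$, and
then $\dim V=|X|\,|P|$. The theorem also covers some infinite categories. If
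$\CC$ is graded by any group with trivial component $\CD$, and $X$ is
homogeneous, we may take $U=X^*$.

\section{Ranks of idempotents and the dimension condition}
\label{necessity}

In this section $\CC$ is finite. Let $L_i$ be its simple objects and $P_i$ their
projective covers. We compute in the real vector space whose basis is the set of
isomorphism classes of indecomposable objects, and we extend $\oti$ and
$|\ |$ to it linearly. The element $\Pi=\sum_i|L_i|\,P_i$ obeys the standard
identity
\begin{equation}
Z\oti\Pi=|Z|\,\Pi .
\label{regular}
\end{equation}
Indeed, the multiplicity of $P_j$ in $Z\oti P_i$ is
$\dim\Hom(Z\oti P_i,L_j)=[{}^*Z\oti L_j:L_i]$, and the sum of these numbers
weighted by $|L_i|$ is $|Z|\,|L_j|$. Similarly $\Pi\oti Z=|Z|\,\Pi$.

A local model sees only the powers of $X$, and not those of its duals. We
therefore need the categorical form of the familiar fact that a sub-bialgebra of
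a finite-dimensional Hopf algebra is a Hopf subalgebra. We include a proof for
completeness.

\begin{lm}
\label{generate}
Let $X\ne0$, and let $\CE$ be the full subcategory of subquotients of finite
direct sums of the $X^n$, $n\ge0$. Then $\CE$ is a finite tensor category, and
some $X^n$ with $n\ge1$ has a non-zero direct summand which is projective in
$\CE$.
\end{lm}
\proof
The subcategory $\CE$ is closed under subquotients, direct sums and tensor
products. Every object $Z$ of $\CC$ has a largest quotient $\overline Z$ in
$\CE$. The functor $Z\mapsto\overline Z$ is left adjoint to the inclusion, so it
is right exact, and the $\overline{P_i}$ provide enough projectives for $\CE$.

For $W$ in $\CE$ there is a natural epimorphism
$\alpha_Z:\overline{W\oti Z}\to W\oti\overline Z$. Applying the linear function
$Z\mapsto|\overline Z|$ to (\ref{regular}), we find
\[
\sum_i|L_i|\,|\overline{W\oti P_i}|=\sum_i|L_i|\,|W\oti\overline{P_i}| .
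\]
So every $\alpha_{P_i}$ is an isomorphism, and by right exactness so is every
$\alpha_Z$. Since ${\bf 1}$ lies in $\CE$, it follows that composition with
$Z\to\overline Z$ gives a bijection
\[
\Hom(\overline Z,{}^*W)\cong\Hom(W\oti\overline Z,{\bf 1})
\cong\Hom(W\oti Z,{\bf 1})\cong\Hom(Z,{}^*W).
\]
Taking $Z={}^*W$, we see that the identity of ${}^*W$ factors through an object
of $\CE$. So ${}^*W$ lies in $\CE$. The mirror argument applies to $W^*$, and
$\CE$ is a finite tensor category.

An indecomposable projective object $Q$ of $\CE$ is a subquotient of a sum of
powers of $X$. It is also injective, by (b), so it is a direct summand of this
sum, and hence of a single power $X^n$ by the Krull-Schmidt theorem. Then
$X\oti Q$ is a non-zero projective summand of $X^{n+1}$.
\endproof

\begin{prop}
\label{ranks}
Let $(V,\pi)$ be a faithful local model for a non-zero object $X$ of a finite
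tensor category. If $e\in\End(X^m)$ is an idempotent with image $Z$, then
\begin{equation}
\frac{{\rm rank}\,\pi_m(e)}{(\dim V)^m}=\frac{|Z|}{|X|^m}.
\label{rank}
\end{equation}
\end{prop}
\proof
By Lemma~\ref{generate} we may assume that $\CC=\CE$, since this changes neither
the endomorphism algebras nor the dimensions.

Two idempotents of $\End(X^n)$ with isomorphic images have the form $uv$ and
$vu$, so their images under $\pi_n$ have equal rank. The rank is also additive
on orthogonal idempotents. There is therefore a linear function $\delta_n$,
defined on the span of the indecomposable summands of $X^n$, such that
${\rm rank}\,\pi_n(e)=\delta_n({\rm Im}\,e)$ for every idempotent $e$. It is
strictly positive on each of these summands because $\pi_n$ is injective.
Applying (\ref{local}) to idempotents and extending linearly, we get
\begin{equation}
\delta_{m+n}(A\oti B)=\delta_m(A)\,\delta_n(B)
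\label{mult}
\end{equation}
whenever the right-hand side is defined.

Let $I_n$ be the set of $i$ such that $P_i$ is a direct summand of $X^n$, and
put
\[
\Pi_n=\sum_{i\in I_n}|L_i|\,P_i .
\]
Let $Z$ be a non-zero summand of $X^m$. Then $Z\oti\Pi_n$ is a combination of the
$P_j$ with $j\in I_{m+n}$, and by (\ref{regular}) the coefficient of $P_j$ in it
is at most $|Z|\,|L_j|$. So all the coefficients of
\begin{equation}
|Z|\,\Pi_{m+n}-Z\oti\Pi_n
\label{difference}
\end{equation}
are non-negative. Taking $Z=X$ and passing to dimensions, we see that the
sequence $|\Pi_n|$ is non-decreasing. It takes only finitely many values, and it
is not identically zero by Lemma~\ref{generate}. Fix $n$ so large that the
sequence is constant, and hence positive, from $n$ onwards. Then
(\ref{difference}) has dimension zero and so vanishes, for every $m$ and $Z$.
Now (\ref{mult}) gives
\[
\delta_m(Z)\,\delta_n(\Pi_n)=|Z|\,\delta_{m+n}(\Pi_{m+n}),
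\]
where $\delta_n(\Pi_n)>0$. Thus $\delta_m(Z)/|Z|$ is the same for all non-zero
summands $Z$ of $X^m$. Its value at $Z=X^m$ is $(\dim V/|X|)^m$.
\endproof

The left-hand side of (\ref{rank}) is rational, and this is the obstruction we
were looking for.

\begin{thm}
\label{criterion}
A non-zero object $X$ of a finite tensor category has a faithful local model if
and only if $|X|^2$ is an integer.
\end{thm}
\proof
Sufficiency was shown after Theorem~\ref{exist}. Conversely, suppose that there
is a faithful local model, and keep the notation of the last proof. The sets
$I_n$ are non-empty for all large $n$ and lie in a fixed finite set. So some
$P_i$ is a summand of both $X^m$ and $X^{m+h}$, for some $m,h\ge1$. By
(\ref{rank}), both $|P_i|/|X|^m$ and $|P_i|/|X|^{m+h}$ are rational. Hence
$|X|^h$ is rational, and Lemma~\ref{arith}(ii) completes the proof.
\endproof

\section{R-matrices for braided categories and quasi-Hopf algebras}
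\label{braided}

We now suppose that $\CC$ has a braiding $c$. Each object $X$ then gives algebra
maps $\rho^X_n:kB_n\to\End(X^n)$, under which the generator $\sigma_i$ acts as
$c_{X,X}$ on strands $i$ and $i+1$. An R-matrix gives maps
$\rho^R_n:kB_n\to\End(V^{\oti n})$ in the same way.

\begin{defn}
An R-matrix $R$ {\em localizes} $X$ if $\rho^R_n$ and $\rho^X_n$ have the same
kernel for every $n$.
\end{defn}

Equivalently, the image of $\rho_n^X$ embeds in $\End(V^{\oti n})$ by a map which
carries $\rho^X_n$ to $\rho^R_n$. This is the definition of \cite{RW} with
unitarity left out. See \cite{MR} for its place among other notions of
equivalence of braid representations.

\begin{thm}
\label{localize}
Let $X$ be a non-zero object of a finite braided tensor category.

(i) If $|X|^2$ is an integer then $X$ is localized by an R-matrix.

(ii) If $X$ is localized by an R-matrix and every $\rho^X_n$ is surjective, then
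$|X|^2$ is an integer.
\end{thm}
\proof
(i) Take a faithful local model from Theorem~\ref{criterion} and put
$R=\pi_2(c_{X,X})$. This is invertible. By (\ref{local}), the operator
$\pi_n(\rho^X_n(\sigma_i))$ acts as $R$ on the factors $i$ and $i+1$, and as the
identity on the others. For $n=3$ this gives (\ref{YBE}), and in general it gives
$\rho^R_n=\pi_n\circ\rho^X_n$. The kernels agree since $\pi_n$ is injective.

(ii) Under these hypotheses the formula $\pi_n\circ\rho^X_n=\rho^R_n$ defines
injective algebra maps $\pi_n$ on the whole of $\End(X^n)$. Equation
(\ref{local}) holds on braids, and hence everywhere by linearity. So we have a
faithful local model, and Theorem~\ref{criterion} applies.
\endproof

The proof of (i) works in any braided tensor category in which $X\oti X^*$ lies
in an integral finite tensor subcategory $\CD$. Indeed,
$X\oti P\oti X^*\cong P\oti X\oti X^*$ then lies in $\CD$, and we can use
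Theorem~\ref{exist} with $U=X^*$. A local model also preserves all relations
among endomorphisms, and not only the braid relation. For example, it carries a
family $\check R(z)\in\End(X^2)$ obeying the Yang-Baxter equation with spectral
parameter to a family of ordinary matrices obeying the same equation.

For quasi-Hopf algebras we can identify the resulting representations exactly.

\begin{prop}
\label{quasi}
Let $H$ be a finite-dimensional quasitriangular quasi-Hopf algebra and $X\ne0$ a
finite-dimensional $H$-module. There is an R-matrix on the vector space
$V=X\oti H$ such that, for every $n$, the $B_n$-module $V^{\oti n}$ is
isomorphic to a direct sum of $(\dim H)^n$ copies of $X^{\oti n}$.
\end{prop}
\proof
We apply Theorem~\ref{exist} with $\CD=\CC$ and $U={\bf 1}$, so that $S=P=H$, and
define $R$ as above. By (\ref{pi}), $F(\phi_n)$ is an isomorphism of
$B_n$-modules
\[
X^{\oti n}\oti H^{\oti(n+1)}\to H\oti V^{\oti n},
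\]
where $B_n$ acts trivially on each copy of $H$. So the sum of $(\dim H)^{n+1}$
copies of $X^{\oti n}$ is isomorphic to the sum of $\dim H$ copies of
$V^{\oti n}$. The claim follows from the Krull-Schmidt theorem.
\endproof

Thus the two representations have the same indecomposable summands as well as
the same kernel, and their characters are proportional. This applies, for
example, to every finite-dimensional module of the quasi-Hopf algebras of
\cite{CGR} and \cite{FGR}, and of the quantum double of any finite-dimensional
quasi-Hopf algebra. Although $H$ need not be twist equivalent to a Hopf algebra,
its braid group representations on the powers of $X$ are, up to multiplicity,
those of the defining comodule of an ordinary matrix bialgebra $A(R)$
\cite{FRT}.

\section{Verlinde categories and the role of finiteness}
\label{examples}

Let $k$ have characteristic $p>0$, and let $p^r\ge3$. The Verlinde category
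$\Ver_{p^r}$ \cite{BEO} \cite{Cou} is a finite symmetric tensor category, which
is not semisimple if $r>1$. It receives a full symmetric monoidal functor from
the tilting modules of $SL_2$, and the image $X$ of the two-dimensional module
has
\[
|X|=2\cos(\pi/p^r).
\]
For $p^r=3$ the category is that of super vector spaces and $X$ is the odd line.
An R-matrix which localizes $X$ must be involutive, so our criterion tells us
which of these generalized statistics can be carried by an involutive matrix.

\begin{prop}
The generating object $X$ of $\Ver_{p^r}$ is localized by an R-matrix if and only
if $p^r=3$ or $p^r=4$.
\end{prop}
\proof
By Schur-Weyl duality, which holds in every characteristic \cite{DP}, the
permutations span the endomorphism algebra of each tensor power of the
two-dimensional module of $SL_2$. Since the functor to $\Ver_{p^r}$ is full, every
$\rho^X_n$ is surjective. By Theorem~\ref{localize}, $X$ is localized by an
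R-matrix exactly when $2+2\cos(2\pi/p^r)$ is an integer. For an integer $N\ge3$
the number $2\cos(2\pi/N)$ is an integer precisely when $N=3,4$ or $6$, and $6$ is
not a prime power.
\endproof

Finally, integer dimensions alone are not enough once the category is infinite.
Let $\CC$ be the category of finite-dimensional $\Z^3$-graded vector spaces with
associator given by the 3-cocycle $\omega(a,b,c)=\lambda^{a_1b_2c_3}$, where
$\lambda\in k^\times$. Let $X=X_1\oplus X_2\oplus X_3$, where $X_i$ is
one-dimensional and its degree is the $i$-th basis vector.

\begin{prop}
If $\lambda$ is not a root of unity then $X$ has no faithful local model.
\end{prop}
\proof
Choose isomorphisms $u_{ij}:X_i\oti X_j\to X_j\oti X_i$ for $i<j$, regarded as
elements of $\End(X^2)$. There are two ways to pass from $X_1\oti X_2\oti X_3$ to
$X_3\oti X_2\oti X_1$ using each $u_{ij}$ once. Between them they use the
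associator once for each of the six orderings of the three objects, and only the
ordering $(1,2,3)$ has $\omega\ne1$. So the two composites differ by a factor
$\lambda^{\pm1}$.

In a faithful local model, the projections onto the $X_i$ give a decomposition
$V=V_1\oplus V_2\oplus V_3$ with each $V_i\ne0$. The operator $\pi_2(u_{ij})$
followed by the usual transposition is an invertible operator $R_{ij}$ on
$V_i\oti V_j$. By (\ref{local}) we have
\[
R_{12}R_{13}R_{23}=\lambda^{\pm1}R_{23}R_{13}R_{12}
\]
on $V_1\oti V_2\oti V_3$. Taking determinants shows that $\lambda$ is a root of
unity.
\endproof

\end{document}
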